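# One reflection suffices: a short proof of Payne's nodal property for the fractional $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov and Kolonitskii proved that, in a bounded Steiner symmetric open set, the supports of the positive and negative parts of a second eigenfunction of the fractional $p$-Laplacian both reach the boundary. They proved the same for least energy nodal solutions. We give a short proof of both results, which uses a single polarization and only the classical polarization inequality for the Gagliardo seminorm.

## 1. Introduction

### Setting and statement

Let $0<s<1<p<\infty$, and let $\Omega\subset\mathbb R^N$, $N\ge1$, be bounded and open. Put
$$
d\mu=\frac{dx\,dy}{|x-y|^{N+sp}},\qquad [v]^p=\iint_{\mathbb R^N\times\mathbb R^N}|v(x)-v(y)|^p\,d\mu ,
$$
and let $X$ be the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\mathbb R^N)$. A *solution* of
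$$
(-\Delta)^s_p u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega
$$
is a critical point in $X$ of
$$
E(v)=\frac1p[v]^p-\int F(v)\,dx,\qquad F(z)=\int_0^z f(t)\,dt .
$$
We write $v^\pm=\max\{\pm v,0\}\ge0$, and call $v$ *nodal* if $v^+\ne0$ and $v^-\neq0$. For $z\ne0$ write $f(z)=g(z)|z|^{p-2}z$. There are two cases.

**(R)** $g\equiv\lambda_2$, where
$$
\lambda_2=\inf_h\max_{\theta\in S^1}\,[h(\theta)]^p ,
$$
and $h$ runs over the odd continuous maps from $S^1$ to $\{v\in X:\|v\|_p=1\}$. A nonzero solution is a *second eigenfunction*.

**(S)** $f$ is continuous and $|f(z)|\le C(1+|z|^{q-1})$ for some $q\in(p,p_s^*)$. Here $p_s^*=Np/(N-sp)$ if $N>sp$, and $p^*_s=\infty$ otherwise. The function $g$ is strictly decreasing on $(-\infty,0)$ and strictly increasing on $(0,\infty)$. It tends to $0$ at $0$ and to $+\infty$ at $\pm\infty$. A *least energy nodal solution* minimizes $E$ among the nodal solutions.

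Write $x=(x_1,x')$. The set $\Omega$ is *Steiner symmetric* if $(tx_1,x')\in\Omega$ whenever $x\in\Omega$ and $|t|\le1$.

**Theorem** (Bobkov–Kolonitskii [7, Theorem 1.1]). *Let $\Omega$ be Steiner symmetric. Let $u$ be a second eigenfunction in case (R), or a least energy nodal solution in case (S). Then*
$$
\operatorname{dist}(\operatorname{supp}u^+,\partial\Omega)=\operatorname{dist}(\operatorname{supp}u^-,\partial\Omega)=0. \tag{1}
$$
*If $\Omega$ is also connected and $N\ge2$, then the nodal set $\mathcal Z(u)=\overline{\{x\in\Omega:u(x)=0\}}$ satisfies*
$$
\operatorname{dist}(\mathcal Z(u),\partial\Omega)=0. \tag{2}
$$

Assertion (1) holds for every $N\ge1$. The condition $N\ge2$ for (2) is not written in the arXiv version of [7], but it is necessary. For $p=2$ and $\Omega=(-1,1)$, the second eigenfunction has exactly one zero in $\Omega$, so (2) fails. See [2] for $s=1/2$ and [19, Theorem 1.3] for all $s$.

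### Previous work

For the Laplacian in Steiner symmetric domains, (2) is due to Payne [16] and Damascelli [12]. Bobkov and Kolonitskii [6] treated the local $p$-Laplacian, under boundary regularity assumptions, by polarizing in a moving hyperplane. Benedikt, Bobkov, Dhara and Girg [4] adapted this idea to the fractional Laplacian in a ball. The more recent results for circularly symmetric domains [5] and convex domains [17] concern local operators.

To my knowledge, the only previous proof of the Theorem is the one in [7]. It has three parts.

1. Separate polarization inequalities are proved for the two pairings $\langle(-\Delta)_p^su,u^\pm\rangle$, with a classification of the equality cases. They rest on a four-point inequality for a nonsmooth function (Proposition 2.1 and Lemma A.1 there).
2. New characterizations of second eigenfunctions and least energy nodal solutions show that the polarized function is again such a solution (Propositions 3.1, 3.2 and 3.4). For eigenfunctions this uses a theorem of Cuesta that locates a critical point on an optimal minimax set.
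3. Two polarizations are performed, one at the limiting position where a support touches $\partial\Omega$. An infinite chain of reflections then gives a contradiction.

### What is new

The contribution of this note is a simpler proof. Put
$$
v_{\alpha,\beta}=\alpha v^+-\beta v^- .
$$
We apply a polarization $P$ to the whole family $u_{\alpha,\beta}$, $\alpha,\beta>0$, using the fact that $P$ commutes with $v\mapsto v_{\alpha,\beta}$. If (1) fails, a centre of mass argument gives one hyperplane for which $Pu\in X$ and $P$ strictly lowers the energy of every member of the family. For suitable $\alpha,\beta>0$ we then get
$$
E(u)\le E\big((Pu)_{\alpha,\beta}\big)=E\big(P(u_{\alpha,\beta})\big)<E(u_{\alpha,\beta})\le E(u). \tag{$*$}
$$
Parts 1 and 2 above are no longer needed: we never polarize the pairings, and never show that $Pu$ solves an equation. Part 3 becomes one reflection, made before the support touches the boundary.

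The three inequalities in $(*)$ are elementary and of a familiar kind. We prove all of them in Section 2. The idea of sliding the hyperplane comes from [6].

### Background facts

We use the following standard facts. They hold in every bounded open set and are also taken as known in [7].

**(B1)** The space $X$ is reflexive with norm $[\,\cdot\,]$, and embeds compactly in $L^r(\Omega)$ for $1\le r<p_s^*$ [8, 13]. The functional $E$ is $C^1$ and weakly sequentially lower semicontinuous.

**(B2)** Suppose that $v_n\in W^{s,p}(\mathbb R^N)$ have compact supports in $\Omega$, that $\sup_n[v_n]<\infty$, and that $v_n\to v$ in $L^p$. Then $v\in X$. Indeed, $v_n\in X$ by mollification, and $X$ is reflexive. Since $[v^\pm]\le[v]$, it follows that $v^\pm\in X$ for every $v\in X$.

**(B3)** Second eigenfunctions are nodal [9, Theorem 2.8 and Section 4].

**(B4)** Every nodal solution lies in the nodal Nehari set
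$$
\mathcal M=\{w\in X\text{ nodal}:\ \langle E'(w),w^+\rangle=\langle E'(w),w^-\rangle=0\}.
$$
In case (S), least energy nodal solutions minimize $E$ on $\mathcal M$ [11, Section 4]. The statement in [11] has extra hypotheses, such as smoothness of $\Omega$, and [7] removes them by inspection of the proofs. For completeness, the Appendix proves it in the present generality.

For (2) only, we also use that $u$ is continuous in $\Omega$, as the definition of $\mathcal Z(u)$ presupposes. See [9, 14] and the references in [7, Section 1].

## 2. The three inequalities

For a nodal $v\in X$ put
$$
A=|v^+(x)-v^+(y)|,\qquad B=|v^-(x)-v^-(y)| .
$$
The numbers $v^+(x)-v^+(y)$ and $v^-(y)-v^-(x)$ never have opposite signs. Hence, for $\alpha,\beta\ge0$,
$$
\phi_v(\alpha,\beta):=E(v_{\alpha,\beta})=\frac1p\iint(\alpha A+\beta B)^p\,d\mu-\int_{\{v>0\}}F(\alpha v)-\int_{\{v<0\}}F(\beta v). \tag{3}
$$
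For $\alpha,\beta>0$, we have $v_{\alpha,\beta}\in\mathcal M$ if and only if $\nabla\phi_v(\alpha,\beta)=0$.

**Lemma 1.** *If $v\in\mathcal M$, then $E(v_{\alpha,\beta})\le E(v)$ for all $\alpha,\beta\ge0$.*

*Proof.* Convexity of $t^p$ gives
$$
(\alpha A+\beta B)^p\le(A+B)^{p-1}(\alpha^pA+\beta^pB);
$$
compare [9, (4.7)]. The condition $\nabla\phi_v(1,1)=0$ reads
$$
\iint(A+B)^{p-1}A\,d\mu=\int_{\{v>0\}}f(v)v,\qquad \iint(A+B)^{p-1}B\,d\mu=\int_{\{v<0\}}f(v)v .
$$
Therefore
$$
\phi_v(\alpha,\beta)\le\int_{\{v>0\}}\Big(\frac{\alpha^p}pf(v)v-F(\alpha v)\Big)+\int_{\{v<0\}}\Big(\frac{\beta^p}pf(v)v-F(\beta v)\Big),
$$
with equality at $(1,1)$. For $z\neq0$, the function $t\mapsto \frac{t^p}pf(z)z-F(tz)$ has derivative $t^{p-1}|z|^p\big(g(z)-g(tz)\big)$ for $t>0$. So it attains its maximum over $[0,\infty)$ at $t=1$. ∎

**Lemma 2.** *Let $u$ be a second eigenfunction or a least energy nodal solution. For every nodal $v\in X$ there are $\alpha,\beta>0$ with $E(u)\le E(v_{\alpha,\beta})$.*

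*Proof.* Since $AB>0$ on $\{v>0\}\times\{v<0\}$, formula (3) gives, for $\alpha,\beta>0$,
$$
\partial_\beta\phi_v(\alpha,0)=\iint(\alpha A)^{p-1}B\,d\mu>0,\qquad\text{and likewise}\qquad \partial_\alpha\phi_v(0,\beta)>0. \tag{4}
$$

*Case (R).* Testing the equation with $u$ gives $E(u)=0$. Use $h(\alpha,\beta)=v_{\alpha,\beta}/\|v_{\alpha,\beta}\|_p$ in the definition of $\lambda_2$. This gives $(\alpha,\beta)\in S^1$ with $E(v_{\alpha,\beta})\ge0$. Passing to $(|\alpha|,|\beta|)$ preserves the $L^p$ norm and does not decrease the seminorm, so we may take $\alpha,\beta\ge0$. If one of them is zero, increase it slightly and use (4).

*Case (S).* For $z\ne0$, the quantity
$$
t^{-p}F(tz)=|z|^p\int_0^1g(t\tau z)\,\tau^{p-1}d\tau
$$
increases from $0$ to $\infty$ as $t$ runs over $(0,\infty)$. By (3) and monotone convergence, $\phi_v(\alpha,0)>0$ for small $\alpha>0$, and $\phi_v(\alpha,\beta)\to-\infty$ as $\alpha+\beta\to\infty$. So $\phi_v$ has a positive maximum on $[0,\infty)^2$. By (4), the maximum is not attained on the axes. Thus
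$$
v_{\alpha,\beta}\in\mathcal M\quad\text{for some }\alpha,\beta>0, \tag{5}
$$
and (B4) finishes the proof. ∎

For $a\in\mathbb R$ let $\sigma x=\sigma_ax=(2a-x_1,x')$ and $H=\{x_1<a\}$. The *polarization* of $v$ is
$$
Pv=\max\{v,v\circ\sigma\}\ \text{ in }H,\qquad Pv=\min\{v,v\circ\sigma\}\ \text{ outside }H .
$$
It only permutes the values of $v$ on each pair $\{x,\sigma x\}$. So $\int F(Pv)=\int F(v)$, and $Pv$ is nodal if $v$ is.

We say that $v$ *crosses its mirror image* if both $H\cap\{v>v\circ\sigma\}$ and $H\cap\{v<v\circ\sigma\}$ have positive measure. The next lemma and its proof are classical; see [1, Chapter 2].

**Lemma 3.** *For $v\in W^{s,p}(\mathbb R^N)$ we have $[Pv]\le[v]$. The inequality is strict if $v$ crosses its mirror image.*

*Proof.* For $x,y\in H$ let $k=|x-y|^{-N-sp}$ and $k'=|x-\sigma y|^{-N-sp}$, so that $k>k'$. Folding both variables into $H$ gives
$$
[v]^p=\iint_{H\times H}\big((k-k')D_v+k'\,T_v\big)\,dx\,dy,
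$$
where
$$
D_v=|v(x)-v(y)|^p+|v(\sigma x)-v(\sigma y)|^p,\qquad T_v=\sum_{\xi\in\{x,\sigma x\}}\ \sum_{\eta\in\{y,\sigma y\}}|v(\xi)-v(\eta)|^p .
$$
Clearly $T_{Pv}=T_v$. Also $D_{Pv}=D_v$, unless $v-v\circ\sigma$ has strictly opposite signs at $x$ and $y$. In that case let $r_1<r_2$ be the values of $v$ on $\{x,\sigma x\}$, and $t_1<t_2$ its values on $\{y,\sigma y\}$. The numbers $r_1-t_1$ and $r_2-t_2$ lie strictly between $r_1-t_2$ and $r_2-t_1$, and the two pairs have the same sum. By strict convexity,
$$
D_{Pv}=|r_1-t_1|^p+|r_2-t_2|^p<|r_1-t_2|^p+|r_2-t_1|^p=D_v .
$$
If $v$ crosses its mirror image, this happens on a subset of $H\times H$ of positive measure. ∎

## 3. Proof of the Theorem

### Proof of (1)

The hypotheses are unchanged if $u$ and $f(z)$ are replaced by $-u$ and $-f(-z)$. So suppose, for a contradiction, that the nonempty compact set $K=\operatorname{supp}u^-$ lies in $\Omega$. Replacing $u$ by $u\circ\sigma_0$ if necessary, we may assume that
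$$
\int x_1\,u^+\,dx\le0. \tag{6}
$$
Since $|2t-x_1|\le x_1$ when $0\le t\le x_1$, Steiner symmetry gives
$$
x\in\Omega,\quad 0\le t\le x_1\quad\Longrightarrow\quad\sigma_tx\in\Omega. \tag{7}
$$

**Step 1: the hyperplane.** The compact set $\sigma_0K$ lies in the bounded open set $\Omega$. So there is a smallest $b>0$ with $\sigma_bK\not\subset\Omega$. Pick $z\in K$ with $\sigma_bz\notin\Omega$. By (7), $z_1<b$. Fix $a\in(0,b)$ so close to $b$ that $z_1<a$ and $\sigma_az\notin K$. With $\sigma$, $H$ and $P$ defined by this $a$, we have
$$
\sigma K\subset\Omega,\qquad z\in K\cap H,\qquad \sigma z\notin K .
$$

**Step 2: $u$ crosses its mirror image.** In a small ball around $z$ contained in $H$, we have $u\circ\sigma\ge0$ a.e., while $u<0$ on a set of positive measure. On the other hand, (6) and $a>0$ give
$$
\int_H(a-x_1)\,(u^+-u^+\circ\sigma)\,dx=\int_{\mathbb R^N}(a-x_1)\,u^+\,dx>0 .
$$
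So $u>u\circ\sigma$ also holds on a subset of $H$ of positive measure.

**Step 3: $Pu\in X$.** Take $\varphi_n\in C_c^\infty(\Omega)$ with $\varphi_n\to u$ in $X$. Put $S_n=\operatorname{supp}\varphi_n$ and $u_n=\varphi_n^+-u^-$. Then $u_n\to u$ in $L^p$, and $u_n$ is positive only in $S_n$ and negative only in $K$. Hence $Pu_n$ vanishes outside the compact set
$$
S_n\cup\sigma(S_n\setminus H)\cup K\cup\sigma K ,
$$
which lies in $\Omega$ by (7) and Step 1. Moreover,
$$
[Pu_n]\le[u_n]\le[\varphi_n]+[u],\qquad |Pu_n-Pu|\le|u_n-u|+|u_n-u|\circ\sigma .
$$
So $Pu\in X$ by (B2).

**Step 4: the contradiction.** Apply Lemma 2 to the nodal function $Pu\in X$, and let $\alpha,\beta>0$ be the resulting numbers. The map $t\mapsto\alpha t^+-\beta t^-$ is strictly increasing. It therefore commutes with $\max$ and $\min$, so that $(Pu)_{\alpha,\beta}=P(u_{\alpha,\beta})$; this is a standard property of polarization [3, 10]. It also preserves strict inequalities, so $u_{\alpha,\beta}$ crosses its mirror image by Step 2. Since $u\in\mathcal M$,
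$$
E(u)\overset{\text{Lemma 2}}{\le}E\big(P(u_{\alpha,\beta})\big)\overset{\text{Lemma 3}}{<}E(u_{\alpha,\beta})\overset{\text{Lemma 1}}{\le}E(u).
$$
This contradiction proves (1). ∎

### Proof of (2)

This topological step is left implicit in [7]. Suppose that $\mathcal Z(u)$ is a compact subset of $\Omega$. Then so is
$$
C=\{(tx_1,x'):x\in\mathcal Z(u),\ |t|\le1\}.
$$
Let $\omega\subset\mathbb R^{N-1}$ be the projection of $\Omega$, which is open and connected. For $x'\in\omega$, the set $\{t\ge0:(t,x')\in\Omega\setminus C\}$ is a nonempty interval on which $u(\cdot,x')$ has a constant nonzero sign. This sign is locally constant in $x'$, because $\Omega\setminus C$ is open and $u$ is continuous. So $u$ has one sign on $(\Omega\setminus C)\cap\{x_1\ge0\}$. Likewise it has one sign on $(\Omega\setminus C)\cap\{x_1\le0\}$.

Since $N\ge2$, the set $\omega$ is not compact, so some point $(0,x')$ lies in $\Omega\setminus C$. The two signs therefore agree. Thus $u^+$ or $u^-$ is supported in $C$, contrary to (1). ∎

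## Appendix. A proof of the known fact (B4)

Assume (S), with $\Omega$ any bounded open set. We show that $m=\inf_{\mathcal M}E$ is attained by a solution. Since all nodal solutions lie in $\mathcal M$, this gives (B4).

From Section 2 we use only (3), (5) and Lemma 1, none of which depends on (B4). The arguments are variants of standard ones: compare [18] for the normalization, and [3, 11] for the topological step.

**The infimum is attained.** By (5), $\mathcal M\ne\emptyset$. By Lemma 1 with $\alpha=\beta=0$, $m\ge0$. Take $w_n\in\mathcal M$ with $E(w_n)\to m$, and put $y_n=w_n^+/[w_n^+]$ and $z_n=w_n^-/[w_n^-]$. Along a subsequence, $y_n\to y$ and $z_n\to z$ weakly in $X$, strongly in $L^q$, and a.e. In particular $y,z\ge0$ and $yz=0$. By Lemma 1,
$$
E(\alpha y_n-\beta z_n)\le E(w_n)\qquad\text{for all }\alpha,\beta\ge0 .
$$
Taking $\beta=0$ gives $\alpha^p/p-\int F(\alpha y)\le m$ for all $\alpha\ge0$, so $y\ne0$. Likewise $z\neq0$. By lower semicontinuity, $E(\alpha y-\beta z)\le m$ for all $\alpha,\beta\ge0$. By (5), one of these functions lies in $\mathcal M$. It is a minimizer, which we call $w$.

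**The minimizer is a solution.** Fix $\xi\in X$ and $\varepsilon\in(0,1)$, and let $Q=[1-\varepsilon,1+\varepsilon]^2$. For $(\alpha,\beta)\in Q$ and $t\ge0$ put
$$
\gamma=w_{\alpha,\beta}+t\xi,\qquad G_t(\alpha,\beta)=\big(\langle E'(\gamma),\gamma^+\rangle,\ -\langle E'(\gamma),\gamma^-\rangle\big).
$$
The maps $v\mapsto v^\pm$ are bounded on $X$ and continuous in $L^p$, hence norm-to-weak continuous on $X$. Since $E'$ is norm continuous, $G$ is continuous in $(t,\alpha,\beta)$.

By (3), with $A$ and $B$ formed from $w$, the first component of $G_0$ is
$$
\alpha\,\partial_\alpha\phi_w(\alpha,\beta)=\alpha^p\left(\iint\Big(A+\frac\beta\alpha B\Big)^{p-1}A\,d\mu-\int_{\{w>0\}}g(\alpha w)\,w^p\right).
$$
It vanishes at $(1,1)$. By the strict monotonicity of $g$, it is positive on the side $\alpha=1-\varepsilon$ of $Q$, where $\beta/\alpha\ge1$. It is negative on the side $\alpha=1+\varepsilon$, where $\beta/\alpha\le1$. The second component behaves in the same way on the sides $\beta=1\mp\varepsilon$.

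Choose $t\in(0,\varepsilon)$ so small that these signs persist for $G_t$, and that $\gamma$ is nodal for all $(\alpha,\beta)\in Q$. The Poincaré–Miranda theorem [15] says that a continuous map $Q\to\mathbb R^2$ with these boundary signs has a zero. At such a zero, $\gamma\in\mathcal M$. By Lemma 1,
$$
E(w_{\alpha,\beta}+t\xi)\ge m\ge E(w_{\alpha,\beta}).
$$
By the mean value theorem, $\langle E'(w_{\alpha,\beta}+\tau\xi),\xi\rangle\ge0$ for some $\tau\in(0,\varepsilon)$. Letting $\varepsilon\to0$ gives $\langle E'(w),\xi\rangle\ge0$. Since $\xi$ is arbitrary, $E'(w)=0$. ∎
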